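\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[neveradjust]{paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Saito's normal crossing condition and weak normality}
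\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito's normal crossing condition requires the regular differential $0$-forms on a reduced equidimensional complex analytic space to be weakly holomorphic.
For spaces which are free in codimension one, Schulze proved that it characterizes normal crossing divisors in codimension one.
We remove the freeness hypothesis: in general the condition is equivalent to weak normality in codimension one.
More precisely, if $\eps$ and $g$ measure the failure of these two conditions along a prime divisor, then $\eps\le g\le\eps(\eps+1)/2$, and every pair in this range occurs.
For hypersurfaces of dimension $r$ we prove that $g\le(r+1)\eps$.
The constant is optimal, and the inequality fails in codimension two.
\end{abstract}

\maketitle

\section*{Introduction}

The residue of a logarithmic $1$-form along a reduced hypersurface $D$, in the sense of Saito~\cite{Sai80}, is a meromorphic function on $D$.
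Every weakly holomorphic function is such a residue.
Saito showed that there are no others if $D$ is normal crossing in codimension one, and Granger and Schulze~\cite{GS14} proved the converse.

By a theorem of Aleksandrov~\cite{Ale90}, these residues are the regular differential forms of degree $0$ on $D$.
Regular differential forms $\omega_X^\bullet$ exist on any reduced complex analytic space $X$ of pure dimension $r\ge1$.
Denoting by $\nu\colon\tilde X\to X$ the normalization, Schulze~\cite{Sch16} therefore calls the equality
\[
\nu_*\OO_{\tilde X}=\omega_X^0
\]
\emph{Saito's normal crossing condition (SNCC)}.
His main theorem \cite[Thm.~0.1]{Sch16} assumes that $X$ is free in codimension one, where free means Gorenstein with Cohen--Macaulay $\omega$-Jacobian ideal.
It states that SNCC then holds exactly if $X$ is a normal crossing divisor in codimension one.
As usual, a property holds \emph{in codimension one} if it holds outside an analytic subset of codimension at least two.

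In this article we find the meaning of SNCC for arbitrary $X$, and we determine how its failure controls the singularities of $X$.
In \S\ref{s:reg} and \S\ref{s:ord}, both questions are translated into questions on one-dimensional rings over a differential field.
These are answered by blowing up in \S\ref{s:blow} and, with sharper bounds for hypersurfaces, in \S\ref{s:hyp}.
In \S\ref{s:spaces} we deduce the following three theorems.
We write $\Gamma_s\subset\CC^s$ for the union of the coordinate axes.

\begin{thm}\label{t:main}
For any reduced complex analytic space $X$ of pure dimension $r\ge1$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $X$ satisfies SNCC.
\item $X$ is weakly normal in codimension one.
\item In codimension one, $X$ is locally isomorphic to spaces $\Gamma_s\times\CC^{r-1}$, $s\ge1$.
\item For some, or equivalently for every, $p\in\{0,\dots,r\}$, the sections of $\omega_X^p$ have in codimension one at most logarithmic poles on $\tilde X$.
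\end{enumerate}
In particular, $X$ is a normal crossing divisor in codimension one if and only if it satisfies SNCC and is Gorenstein in codimension one.
\end{thm}

The last assertion contains Schulze's theorem.
The occurrence of $\Gamma_s$ with $s\ge3$ corrects \cite[Prop.~4.11]{Sch16}, which asserts that curves satisfying SNCC are plane (see Example~\ref{e:axes}).

Let $\OO_X^+$ be the sheaf of continuous weakly holomorphic functions, so that weak normality means $\OO_X=\OO_X^+$.
For an $(r-1)$-dimensional irreducible component $Z$ of $\Sing X$, consider the generic lengths along $Z$
\[
\eps_Z:=\ell_Z(\omega_X^0/\nu_*\OO_{\tilde X}),\qquad g_Z:=\ell_Z(\OO_X^+/\OO_X).
\]
The second number is the genus $\delta-s+1$ of a general transversal curve singularity, where $s$ is its number of branches.
The first is not determined by that curve: it depends on how the curve varies along $Z$ (see Example~\ref{e:range}).
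The equivalence of (a) and (b) is the case $\eps_Z=0$ of a complete description of the possible pairs.

\begin{thm}\label{t:range}
For all $X$ and $Z$ as above,
\[
\eps_Z\le g_Z\le\binom{\eps_Z+1}{2}.
\]
Conversely, every pair of integers with $0\le\eps\le g\le\binom{\eps+1}{2}$ equals $(\eps_Z,g_Z)$ for some $X$ and $Z$, in every dimension $r\ge\max\{\eps,1\}$.
\end{thm}

For instance, $\eps_Z=1$ characterizes transversal singularities of genus one.
In a fixed ambient dimension the upper bound becomes linear.

\begin{thm}\label{t:lin}
Assume that $X$ has embedding dimension at most $r+m$ at a general point of $Z$.
\begin{enumerate}[(a)]
\item Setting $b:=\binom{r+m}{r}$, we have $g_Z\le(b+2)b^{2m}\eps_Z$.
\item If $m=1$ then $g_Z\le(r+1)\eps_Z$, with strict inequality unless both sides vanish.
For every $r$, the constant $r+1$ is optimal.
\item For $m=2$ and every $r$, there are examples with $g_Z>(r+1)\eps_Z$.
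\end{enumerate}
\end{thm}

We make no claim of optimality in (a), and we leave open whether the constant there can be chosen independently of $m$.
Part (b) yields the optimal bound $2(r+1)/(r+2)$ for the quotient of the Milnor and Tjurina numbers along $Z$ (see Corollary~\ref{c:mutau}).
For $r=1$ this is the bound $4/3$ asked for by Dimca and Greuel~\cite{DG18}.
It was proved for branches in \cite{AABM21,GH20} and for all reduced plane curves by Almir\'on~\cite{Alm22}.
Our proof does not use these results.

The starting point is the duality between residues and Jacobian ideals, which is due to Granger and Schulze \cite[Prop.~3.4]{GS14} and was extended in \cite[Lem.~5.4]{Sch16} and by Pol~\cite{Pol20}.
For curves it identifies $\eps_Z$ with a classical invariant, and the inequality $\eps_Z\le g_Z$ is then well known (see \cite{Ber63,DG18}).
Comparing the differentials of a curve with those of its blowup is an idea of Berger~\cite{Ber63}, applied to the Dimca--Greuel question by Wang~\cite{Wan20}.
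Here we allow logarithmic poles along the exceptional divisor and keep track of the derivatives along $Z$.

\section{Regular differential forms}\label{s:reg}

Let $X$ be reduced of pure dimension $r\ge1$ and let $A:=\OO_{X,\xi}$ for some $\xi\in X$.
Denote by $\tilde A$ the normalization and by $L$ the total ring of fractions of $A$.
Let $\Omega_A^p$ be the stalk of holomorphic K\"ahler $p$-forms and set $\Omega_L^p:=\Omega_A^p\otimes_AL$.
We regard regular differential forms as meromorphic forms.
For any Noether normalization $R\subseteq A$, they are given by (see \cite{Bar78,Ker83} and \cite[\S1.1]{Sch16})
\begin{align}
\label{q:top}\omega_A^r&=\{\alpha\in\Omega_L^r\mid\Tr(A\alpha)\subseteq\Omega_R^r\}\cong\Hom_R(A,\Omega_R^r),\\
\label{q:p}\omega_A^p&=\{\alpha\in\Omega_L^p\mid\alpha\wedge\Omega_A^{r-p}\subseteq\omega_A^r\}.
\end{align}
These are the stalks of coherent sheaves $\omega_X^p$, which agree with $\Omega_X^p$ at smooth points.
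One has $\tilde A=\omega^0_{\tilde A}\subseteq\omega_A^0$ (see \cite[Prop.~2.1, Cor.~2.3]{Sch16}), and \eqref{q:top} shows that
\begin{equation}\label{q:norm}
\omega_{\tilde A}^r=\{\alpha\in\Omega_L^r\mid\tilde A\alpha\subseteq\omega_A^r\}.
\end{equation}

\begin{exa}\label{e:axes}
Let $A=\OO_{\Gamma_s,0}$ with $s\ge2$.
Then $\omega_A^1$ consists of the forms with at most simple poles whose residues add up to zero.
Let $f\in\omega_A^0$ and let $x_i$ be the $i$th coordinate.
The form $f\,dx_i\in\omega_A^1$ vanishes on all branches but the $i$th, so it has no pole.
Hence $f\in\tilde A$, and SNCC holds for every $s$.

For $s\ge3$ this contradicts \cite[Lem.~4.7, Prop.~4.11]{Sch16}.
The proof of that lemma uses an isomorphism $\omega_A^1\cong\mm_A$, but these modules are minimally generated by $s-1$ and $s$ elements, respectively.
The same count shows that $\Gamma_s$ is Gorenstein exactly if $s\le2$.
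\end{exa}

Give $\Sigma:=\Sing X$ and $\tilde\Sigma:=\nu^{-1}(\Sigma)$ their reduced structures.
We call $\xi\in\Sigma$ \emph{general} if $\Sigma$ is smooth of dimension $r-1$ at $\xi$ and if, at all points over $\xi$, the space $\tilde X$ is smooth and $\tilde\Sigma\to\Sigma$ is a local isomorphism.
Since $\tilde X$ is normal and $\nu$ is finite, the remaining points of $\Sigma$ lie in an analytic subset of codimension at least two in $X$.

Let $\xi\in Z$ be general and let $\pp\subset A$ be the ideal of $Z$.
Pick $z=z_1,\dots,z_{r-1}\in\mm_A$ restricting to coordinates on $Z$, and pick reduced equations $t_1,\dots,t_s$ of $\tilde\Sigma$ at the points over $\xi$.
With $t:=(t_1,\dots,t_s)$ we have
\begin{equation}\label{q:gen}
\tilde A=\prod_{i=1}^s\CC\{t_i,z\},\qquad A=\CC\{z\}\oplus\pp\subseteq\CC\{z\}\oplus t\tilde A=\OO^+_{X,\xi}.
\end{equation}
The field of fractions $K$ of $\CC\{z\}$ is a coefficient field of $A_\pp$, and
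\begin{equation}\label{q:S}
S:=\tilde A_\pp=\prod_{i=1}^s\CC\{t_i,z\}_{\ideal{t_i}}
\end{equation}
is a product of discrete valuation rings with residue field $K$.
Abbreviating $dz:=dz_1\wedge\dots\wedge dz_{r-1}$, we identify throughout
\begin{equation}\label{q:id}
L=\Omega_L^r,\qquad f\leftrightarrow f\,\frac{dt}{t}\wedge dz.
\end{equation}
Thus $\omega^r_{\tilde A,\pp}=\Omega^r_{\tilde A,\pp}=tS$.

The sheaf $\OO_X^+$ is coherent (see \cite{AAL81}).
The generic length along $Z$ of a coherent sheaf supported in $\Sigma$ is the length of its stalk at $\xi$ localized at $\pp$.

\begin{lem}\label{l:dual}
Let $M\subseteq tS$ be the image of $\Omega^r_{A,\pp}$.
Then
\[
\eps_Z=\dim_K(tS/M),\qquad g_Z=\dim_K(tS/\pp A_\pp).
\]
\end{lem}

\begin{proof}
The second equality follows from \eqref{q:gen}.
By \eqref{q:top}, $W:=\omega^r_{A,\pp}$ is a canonical module of the one-dimensional Cohen--Macaulay ring $A_\pp$.
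So $I\mapsto W:I$ is an inclusion-reversing involution on fractional ideals (see \cite[Thm.~3.3.10]{BH93}), and it therefore preserves relative lengths.
By \eqref{q:p} and \eqref{q:norm}, it maps $M\subseteq tS$ to $\omega^0_{A,\pp}\supseteq S$.
\end{proof}

\begin{rmk}\label{r:trans}
After moving $\xi$ along $Z$, we may assume that the finite $\CC\{z\}$-module $\tilde A/A$ is free.
Then $A/\ideal{z}\subseteq\tilde A/\ideal{z}$ is a reduced curve singularity with $s$ branches and $\delta$-invariant $\delta=\dim_K(S/A_\pp)$.
In particular, $g_Z=\delta-s+1$.
\end{rmk}

\section{Orders and Jacobian modules}\label{s:ord}

Let $K$ and $S$ be as in \eqref{q:S}, and let $L$ be the total ring of fractions of $S$.
Dimensions of vector spaces are taken over $K$ unless stated otherwise.
We refer to the factors of $S$ as \emph{branches} and denote their idempotents by $1_1,\dots,1_s$.
The differential $d\colon L\to\Omega_L^1$ reads
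\[
df=\theta(f)\frac{dt}{t}+\sum_{j=1}^{r-1}\p_j(f)dz_j,\qquad\theta:=t\frac{\p}{\p t},\quad\p_j:=\frac{\p}{\p z_j}.
\]
The derivation $\theta$ is $K$-linear, preserves all $t^kS$, and acts on $t^kS/t^{k+1}S$ as multiplication by $k$.
The $\p_j$ preserve $K$ and all $t^kS$.
For a unit $x$ of $L$, the form $dx/x$ has coefficients in $S$, and $\theta(x)/x$ reduces in $S/tS=K^s$ to the vector of vanishing orders of $x$.

A \emph{lattice} is a $K$-subspace $N\subset L$ with $t^nS\subseteq N\subseteq t^{-n}S$ for some $n$.
If $x\in S$ is a non-zero divisor with $xN\subseteq N$, comparison with $t^nS$ gives
\begin{equation}\label{q:index}
\dim(N/xN)=\dim(S/xS).
\end{equation}
For an additive subgroup $\Lambda\subseteq\Omega_L^1$, we write $\Lambda^p\subseteq\Omega_L^p$ for the group generated by the $p$-fold wedge products of its elements.

\begin{dfn}
An \emph{order} is a $K$-subalgebra $B\subseteq S$ which is a lattice.
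We set
\[
\mm_B:=B\cap tS,\qquad q(B):=\dim(B/\mm_B),\qquad\Lambda_B:=B\,dB,\qquad\Lambda_B^0:=B.
\]
The \emph{Jacobian module} of $B$ is $M_B:=\Lambda_B^r$, considered as a submodule of $tS$ by \eqref{q:id}.
Finally,
\[
\eps(B):=\dim(tS/M_B),\qquad g(B):=\dim(tS/\mm_B).
\]
\end{dfn}

The ring $A_\pp$ of \S\ref{s:reg} is an order, with $\eps(A_\pp)=\eps_Z$ and $g(A_\pp)=g_Z$ by Lemma~\ref{l:dual}.

Since $S$ is finite over any order $B$, the latter is Noetherian with Jacobson radical $\mm_B$.
The subalgebra $B/\mm_B\subseteq K^s$ is spanned by idempotents.
These lift to $B/t^nS$ for large $n$ and hence to $B$.
So $B$ is a product of $q(B)$ local orders, each with residue field $K$ and contained in a product of some of the branches.
The numbers $\eps$ and $g$ are additive for this decomposition.

\begin{lem}\label{l:basic}
Let $B$ be an order.
\begin{enumerate}[(a)]
\item $M_B$ is a lattice and $\eps(B)\le g(B)$.
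\item If $B$ is local and $\mm_B=\ideal{x_0,\dots,x_m}$, then $\Lambda_B$ is generated by the $dx_i$ and the $dz_j$.
In particular, $M_B$ is generated by $\binom{r+m}{r}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $f\in B$ we have $\theta(f)=df\wedge dz\in M_B$.
If $t^nS\subseteq\mm_B$, it follows that $t^{2n}S=t^nS\,\theta(t^n)\subseteq M_B$.
Now $\theta$ induces an automorphism of $tS/t^{2n}S$ which maps the image of $\mm_B$ into that of $M_B$.

(b) The $B$-module $\Lambda_B$ is finite because its elements have coefficients in $S$.
Since $B=K+\mm_B$ and $dK\subseteq\sum_jK\,dz_j$, the given forms generate it modulo $\mm_B\Lambda_B$.
Nakayama's Lemma applies.
\end{proof}

The next lemma is a variant of Zariski's lemma on derivations (see \cite{Lip65}).

\begin{lem}\label{l:zar}
Let $B$ be an order and let $x\in\mm_B$ be a non-zero divisor of $S$.
If $M_B=dx\wedge\Lambda_B^{r-1}$ then $\dim(S/xS)=q(B)$.
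\end{lem}

\begin{proof}
We may assume that $B$ is local, that is, $B\subseteq K+tS$.
Note that $\theta(x)/x$ is a unit of $S$.
The derivations
\[
D:=\theta(x)^{-1}\theta,\qquad D_j:=\p_j-\frac{\p_j(x)}{\theta(x)}\theta,\quad j=1,\dots,r-1,
\]
are dual to the basis $dx,dz_1,\dots,dz_{r-1}$ of $\Omega_L^1$.
They commute, since their commutators are $L$-linear combinations of them which annihilate $x$ and $z$.
As $\p_j(x)/\theta(x)\in S$, the $D_j$ preserve $K+tS$.
So the ring $B'$ generated by all $D_{j_1}\cdots D_{j_l}(f)$ with $l\ge0$ and $f\in B$ satisfies $B\subseteq B'\subseteq K+tS$.

For $f,f_1,\dots,f_{r-1}\in B$ we have
\[
df\wedge dz=D(f)\,dx\wedge dz,\qquad dx\wedge df_1\wedge\dots\wedge df_{r-1}=\det(D_j(f_i))\,dx\wedge dz.
\]
Thus the hypothesis implies $D(B)\subseteq B'$.
Since $D$ commutes with the $D_j$, it follows that $D(B')\subseteq B'$.

Let $o\ge1$ be the vanishing order of $x$ on the first branch.
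On this branch $D$ lowers every non-zero vanishing order by exactly $o$.
For large $k$, the element $f:=1_1tx^k$ lies in $B$.
Then $D^{k+1}(f)\in K+tS$ has vanishing order $1-o$ on the first branch and is zero on all others.
This forces $o=1$ and $s=1$.
\end{proof}

\section{Blowing up}\label{s:blow}

Let $B$ be a local order with maximal ideal $\mm:=\mm_B$.
Since $K$ is infinite, there is an $x\in\mm$ with $xS=\mm S$.
The \emph{blowup} of $B$ is the order $B_1:=B[\mm/x]$, and $\mm B_1=xB_1$.
Let $V$ be the image of $\mm/x$ in $B_1/xB_1$ and set
\[
e:=\dim(S/xS),\qquad q:=q(B_1),\qquad a:=e-\dim V.
\]
By \eqref{q:index}, $B_1/xB_1$ has dimension $e$, so $q\le e$ and $a\ge0$.
If $B_1=B$ then $e=1$, hence $S=K[x]+x^nS$ for all $n$, and $B=S$.
So every order becomes $S$ after finitely many blowups of local factors.

We compare $M_B$ and $M_{B_1}$ by means of the logarithmic forms
\[
\Lambda:=\Lambda_{B_1}+B_1\frac{dx}{x},\qquad N:=\Lambda^r=M_{B_1}+\frac{dx}{x}\wedge\Lambda_{B_1}^{r-1}\subseteq S.
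\]
The $B_1$-module $N$ is a lattice with $xN\subseteq M_{B_1}$.
We set $c:=\dim(tS/xN)$.
By the Leibniz rule,
\begin{equation}\label{q:leib}
d(x^kB_1)\subseteq x^k\Lambda,\qquad\theta(x^kB_1)\subseteq x^kN\qquad\text{for all }k\ge0.
\end{equation}

\begin{lem}\label{l:step}
With the above notation, the following inequalities hold.
\begin{enumerate}[(a)]
\item $g(B)\le g(B_1)+e-q+\binom{a+1}{2}$.
\item $\eps(B)\ge a+c$.
\item $c\ge e-q$.
\item $c\ge\eps(B_1)$, and equality implies that $e=q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We argue as for the classical bounds on the first Hilbert coefficient (see \cite{Kir75}).
Let $V^k$ be the span of the $k$-fold products of elements of $V$.
The space $V$ contains $1$ and generates the $K$-algebra $B_1/xB_1$.
So the $V^k$ increase strictly until they fill this algebra, and $e-\dim V^k\le\max\{a-k+1,0\}$.
The image of $\mm\cap x^kB_1$ in $x^kB_1/x^{k+1}B_1\cong B_1/xB_1$ contains $V^k$.
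Hence
\[
\dim(xB_1/\mm)\le\sum_{k\ge1}(e-\dim V^k)\le\binom{a+1}{2}.
\]
The claim follows from $\mm\subseteq xB_1\subseteq\mm_{B_1}$ and $\dim(\mm_{B_1}/xB_1)=e-q$.

(b) The $B$-module $M_B$ is generated by wedge products of forms $dz_j$ and $df$ with $f\in\mm$.
A non-zero such product has at least one factor $df$.
If it has exactly one, it equals $\pm\theta(f)\in xN$.
Otherwise it lies in $x^2N$ by \eqref{q:leib}.
Since $B=K+\mm$ and $\mm\subseteq xB_1$, we obtain
\[
M_B\subseteq\theta(\mm)+x^2N\subseteq xN.
\]
By \eqref{q:leib}, the $K$-linear map $\theta\colon\mm\to xN/x^2N$ factors through $\mm/(\mm\cap x^2B_1)\cong V$.
Its target has dimension $e$ by \eqref{q:index}.
Thus $\dim(xN/M_B)\ge a$.

(c) The subalgebra $\bar B:=B_1/\mm_{B_1}\subseteq K^s$ is spanned by idempotents and hence stable under the $\p_j$.
Modulo $t$, a form in $\Lambda_{B_1}$ therefore has coefficient $0$ at $dt/t$ and coefficients in $\bar B$ at the $dz_j$.
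It follows that the image of $N$ in $S/tS$ is contained in $(\theta(x)/x)\bar B$, which has dimension $q$.
Using \eqref{q:index}, we get
\[
c\ge\dim((N\cap tS)/xN)\ge e-q.
\]

(d) The inequality is due to $xN=xM_{B_1}+dx\wedge\Lambda_{B_1}^{r-1}\subseteq M_{B_1}$.
In case of equality, $M_{B_1}=dx\wedge\Lambda_{B_1}^{r-1}$ by Nakayama's Lemma.
Then $e=q$ by Lemma~\ref{l:zar}.
\end{proof}

\begin{prp}\label{p:quad}
Every order $B$ satisfies $g(B)\le\binom{\eps(B)+1}{2}$.
\end{prp}

\begin{proof}
The function $n\mapsto\binom{n+1}{2}$ is superadditive on non-negative integers.
So the claim holds for an order if it holds for its local factors.
It is trivial for $B=S$.
By induction on $\dim(S/B)$, we may therefore assume that $B$ is local and that the claim holds for $B_1$.

We show that
\begin{equation}\label{q:ind}
g(B_1)+e-q\le\binom{c+1}{2}.
\end{equation}
If $e=q$, this follows from $\eps(B_1)\le c$.
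If $e>q$, then $\eps(B_1)\le c-1$ and $e-q\le c$ by Lemma~\ref{l:step}.(d) and (c).
So the left-hand side of \eqref{q:ind} is at most $\binom c2+c=\binom{c+1}{2}$.

Combining \eqref{q:ind} with Lemma~\ref{l:step}.(a) and (b) yields
\[
g(B)\le\binom{c+1}{2}+\binom{a+1}{2}\le\binom{a+c+1}{2}\le\binom{\eps(B)+1}{2}.\qedhere
\]
\end{proof}

There are no restrictions on $(\eps,g)$ besides Lemma~\ref{l:basic}.(a) and Proposition~\ref{p:quad}.

\begin{exa}\label{e:range}
Let $r\ge\eps\ge1$, $s:=\eps+2$ and $\tilde A:=\CC\{t,z\}^s$.
Define $\lambda\in\CC\{z\}^s$ by $\lambda_i:=i+z_i$ for $i\le s-3$ and $\lambda_i:=i$ for $i>s-3$.
For $k\le s-1$, the module $U_k:=\sum_{j=0}^k\CC\{z\}\lambda^j$ has rank $k+1$.
Given $2\le l\le n\le s-1$, set
\[
A:=\bigoplus_{k=0}^{l-1}U_kt^k\oplus U_nt^l\oplus t^{l+1}\tilde A.
\]
This is a finite local $\CC\{t,z\}$-algebra with normalization $\tilde A$.
It defines a reduced germ $X$ of pure dimension $r$, and the origin is a general point of its singular locus $Z=\{t=0\}$.
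We have
\[
g_Z=\sum_{k=1}^{l-1}(s-1-k)+(s-1-n).
\]
As $l$ and $n$ vary, this takes all integer values from $s-2=\eps$ to $\binom{s-1}{2}=\binom{\eps+1}{2}$.

We show that $\eps_Z=\eps$.
For $B=A_\pp$ and $x=t$, we have $B_1=S$, $e=s$ and $V=K+K\lambda$.
So $\eps_Z\ge s-2$ by Lemma~\ref{l:step}.(b).
On the other hand, $M_B$ contains $t$, $\lambda t$, $t^2$, $\lambda t^2$, $\lambda^2t^2$ and
\[
dt\wedge d(\lambda t)\wedge\bigwedge_{j\ne i}dz_j=\pm1_it^2,\qquad i=1,\dots,s-3.
\]
The vectors $1,\lambda,\lambda^2,1_1,\dots,1_{s-3}$ form a basis of $K^s$.
Since $M_B$ is a lattice stable under $t$, it follows that $M_B\supseteq Kt+K\lambda t+t^2S$.
Hence $\eps_Z\le s-2$.

The transversal curves in this example are homogeneous.
For each of them the Jacobian module equals the maximal ideal, so both of its invariants equal $g_Z$.
\end{exa}

We turn to orders of bounded embedding dimension.
Denote by $F^0$ the $0$th Fitting ideal.

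\begin{lem}\label{l:fitt}
Let $Q$ be a finite-dimensional module over $K[Y]=K[Y_1,\dots,Y_n]$ generated by $b$ elements.
Then $\dim(K[Y]/F^0(Q))\le b^n\dim Q$.
\end{lem}

\begin{proof}
Write $Q=K[Y]^b/U$.
Order the terms of $K[Y]^b$ first by a monomial order and then by position.
The initial module of $U$ is a direct sum of monomial ideals $I_1,\dots,I_b$ whose colengths add up to $\dim Q$ (see \cite[Thm.~15.3]{Eis95}).
So $I:=\bigcap_jI_j$ has colength at most $\dim Q$.

For a monomial $Y^\alpha\in I$, pick $u_j\in U$ with leading term $Y^\alpha$ in position $j$.
No monomial in the matrix $(u_1,\dots,u_b)$ exceeds $Y^\alpha$, and the coefficients of $Y^\alpha$ form a unipotent triangular matrix.
Hence $\det(u_1,\dots,u_b)\in F^0(Q)$ has leading monomial $Y^{b\alpha}$.
These monomials generate an ideal of colength $b^n\dim(K[Y]/I)$.
\end{proof}

\begin{prp}\label{p:lin}
Let $B$ be an order whose local factors have embedding dimension at most $m+1$, and set $b:=\binom{r+m}{r}$.
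Then $g(B)\le(b+2)b^{2m}\eps(B)$.
\end{prp}

\begin{proof}
We may assume that $B$ is local.
Since $x\notin\mm^2$, we can write $\mm=\ideal{x,y_1,\dots,y_m}$.
Each maximal ideal of $B_1$ is generated by $x$ and elements $y_i/x-\kappa_i$ with $\kappa_i\in K$.
So $B_1$ satisfies the hypothesis as well.
By induction it suffices to prove that
\begin{equation}\label{q:drop}
g(B)-g(B_1)\le(b+2)b^{2m}\Delta,\qquad\Delta:=\eps(B)-\eps(B_1)\ge0.
\end{equation}
If $\Delta=0$, then Lemma~\ref{l:step} gives $a=0$, $e=q$ and hence \eqref{q:drop}.
Assume that $\Delta\ge1$.

By Lemma~\ref{l:basic}.(b), $M:=M_B$ is generated by $b$ elements.
Since $B_1M\subseteq M_{B_1}$ and $\mm M\subseteq xB_1M$,
\begin{equation}\label{q:eD}
\dim(B_1M/M)\le\Delta,\qquad e=\dim(B_1M/xB_1M)\le\Delta+b.
\end{equation}
Consider the Rees algebra $\RR:=\bigoplus_{k\ge0}\mm^kT^k$ and the $\RR$-module $\MM:=\bigoplus_{k\ge0}\mm^kMT^k$.
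The latter is faithful, so $F^0_\RR(\MM)=0$.
Let $\bar\RR$ and $\bar\MM$ be the reductions modulo $\ideal{x,xT}$.
The graded pieces of $\bar\MM$ are $M/xM$ and the successive quotients of the ascending chain $x^{-k}\mm^kM$, whose union is $B_1M$.
The same applies to $\bar\RR$ with $B$ in place of $M$.
Thus
\[
\dim\bar\RR=e+\dim(B_1/B),\qquad\dim\bar\MM=e+\dim(B_1M/M).
\]
The $2m$ elements $y_i$ and $y_iT$ define a surjection $K[Y]\to\bar\RR$.
Its kernel contains $F^0_{K[Y]}(\bar\MM)$, because Fitting ideals commute with base change.
By Lemma~\ref{l:fitt} and \eqref{q:eD},
\[
g(B)-g(B_1)\le\dim(B_1/B)\le\dim\bar\RR\le b^{2m}\dim\bar\MM\le b^{2m}(b+2\Delta).
\]
This implies \eqref{q:drop}.
\end{proof}

\section{Hypersurface singularities}\label{s:hyp}

In the situation of \S\ref{s:reg}, assume that $A=\OO_{\CC^{r+1},0}/\ideal{f}$.
Then $B:=A_\pp=R/\ideal{f}$, where now $R$ is the localization of $\OO_{\CC^{r+1},0}$ at the ideal of $Z$.
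This is a two-dimensional regular local ring with coefficient field $K$.
Choose an embedded resolution
\[
Y_n\to\dots\to Y_0=\Spec R
\]
of the singular curve $C_0=\Spec B$.
Here $Y_{l+1}\to Y_l$ is the blowup of a closed point $P$ of the strict transform $C_l\subset Y_l$.
Let $E_l\subset Y_l$ be the reduced exceptional divisor, so that $C_n=\Spec S$ meets $E_n$ transversally at smooth points.
Each $C_l$ is the spectrum of an order.
In particular, all centers $P$ have residue field $K$.

Let $e_P$ be the multiplicity of $C_l$ at the center $P$, and let $j_P\in\{0,1,2\}$ be the number of components of $E_l$ through $P$.
Only the first center has $j_P=0$, and it has $e_P\ge2$.
Thus
\[
n_P:=e_P+j_P-2\ge0.
\]
Writing $u_+:=\max\{u,0\}$, we define
\[
\phi(u):=\sum_{i\ge0}(u-(r+1)i)_+.
\]

\begin{prp}\label{p:plane}
With sums taken over all centers $P$,
\[
g(B)=\sum_P\binom{n_P+1}{2},\qquad\eps(B)\ge\sum_P\phi(n_P).
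\]
\end{prp}

\begin{proof}
The divisor $E_{l+1}$ is the pullback of $E_l$ plus $1-j_P$ times the new exceptional curve.
So the intersection number $C_l\cdot E_l$ changes by $(1-j_P)e_P$ in each step.
It starts at $0$ and ends at $s$, whence
\begin{equation}\label{q:s}
s=\sum_P(1-j_P)e_P.
\end{equation}
By Noether's formula, $\dim(S/B)=\sum_P\binom{e_P}{2}$.
Therefore
\[
g(B)=\dim(S/B)-s+1=1+\sum_P\Bigl(\binom{e_P}{2}+(j_P-1)e_P\Bigr).
\]
The summand equals $\binom{n_P+1}{2}$ if $j_P\ge1$, and $\binom{n_P+1}{2}-1$ if $j_P=0$.
This proves the first claim.

For a closed point $P\in C_l$ with local ring $B_P$, let $\Lambda_P$ be the $B_P$-module generated by $\Lambda_{B_P}$ and the forms $dh/h$, where $h$ runs through local equations of the components of $E_l$ at $P$.
It does not depend on the choice of equations.
Set $M_P:=\Lambda_P^r$ and $M_l:=\prod_{P\in C_l}M_P\subseteq S$, so that $M_0=M_B$.
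We shall prove that $M_l\subseteq M_{l+1}$ and that
\begin{equation}\label{q:gain}
\dim(M_{l+1}/M_l)\ge\phi(n_P)+(1-j_P)e_P
\end{equation}
for the center $P\in C_l$.
Since $\dim(S/M_0)=\eps(B)+s$, the second claim then follows by summing and using \eqref{q:s}.

Only the factor at $P$ changes.
Write $e:=e_P$, $j:=j_P$ and $\mm:=\mm_{B_P}$.
Let $B_P[\mm/x]$ be the blowup of $B_P$ as in \S\ref{s:blow}.
Let $\Lambda'$ and $M'$ be the products of the $\Lambda_{P'}$ and of the $M_{P'}$ over the points $P'\in C_{l+1}$ above $P$.
On $C_{l+1}$ the new exceptional curve is defined by $x$ at each $P'$.
So $dx/x\in\Lambda'$ and $d\mm\subseteq x\Lambda'$ by \eqref{q:leib}.
At each $P'$, the equation $h$ of a component of $E_l$ is a unit times a monomial in equations of components of $E_{l+1}$.
Hence also $dh/h\in\Lambda'$.

Choose regular parameters $y_1,y_2$ of $Y_l$ at $P$ such that the first $j$ of them define the components of $E_l$.
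Set $\alpha_i:=dy_i/y_i\in\Lambda'$ for $i\le j$ and $\alpha_i:=dy_i\in x\Lambda'$ for $i>j$.
By Lemma~\ref{l:basic}.(b), $M_P$ is generated by the $r+1$ forms
\[
\alpha_1\wedge dz,\qquad\alpha_2\wedge dz,\qquad\alpha_1\wedge\alpha_2\wedge\bigwedge_{k\ne i}dz_k,\quad i=1,\dots,r-1.
\]
They lie in $x^{w_0}M',\dots,x^{w_r}M'$, respectively, where
\[
(w_0,\dots,w_r)=
\begin{cases}
(1,1,2,\dots,2),&\text{if }j=0,\\
(0,1,1,\dots,1),&\text{if }j=1,\\
(0,0,0,\dots,0),&\text{if }j=2.
\end{cases}
\]
In particular, $M_P\subseteq M'$.

Let $k\ge0$.
The class in $M'/x^kM'$ of an element of $x^wM'$ is annihilated by $\mm^{(k-w)_+}$.
As $\mm$ has two generators, this class spans a $B_P$-module of dimension at most $\sum_{i=1}^k(i-w)_+$.
Since $\dim(M'/x^kM')=ke$ by \eqref{q:index}, we obtain
\[
\dim(M'/M_P)\ge\sum_{i=1}^k(e-\sigma_i),\qquad\sigma_i:=(i-w_0)_++\dots+(i-w_r)_+.
\]
The $\sigma_i$ increase, so a suitable $k$ gives the lower bound $\sum_{i\ge1}(e-\sigma_i)_+$.
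We evaluate it in the three cases.
\begin{itemize}
\item For $j=0$, we have $\sigma_1=0$ and $\sigma_i=2+(r+1)(i-2)$ for $i\ge2$.
The bound is $e+\phi(e-2)$.
\item For $j=1$, we have $\sigma_i=1+(r+1)(i-1)$.
The bound is $\phi(e-1)$.
\item For $j=2$, we have $\sigma_i=(r+1)i$.
The bound is $\phi(e)-e$.
\end{itemize}
This proves \eqref{q:gain}.
\end{proof}

\begin{cor}\label{c:plane}
We have $g(B)\le(r+1)\eps(B)$, with strict inequality unless both sides vanish.
\end{cor}

\begin{proof}
For every integer $u\ge0$,
\[
(r+1)\phi(u)\ge\sum_{i\ge0}\sum_{k=0}^r(u-(r+1)i-k)_+=\binom{u+1}{2}.
\]
For $u\ge1$ the terms with $i=0$ make the inequality strict.
So Proposition~\ref{p:plane} gives the claim if $g(B)>0$.
If $g(B)=0$ then $\eps(B)=0$ by Lemma~\ref{l:basic}.(a).
\end{proof}

Let $J\subseteq A$ be the Jacobian ideal of $f$ and let $\tau_Z:=\dim(B/JB)$ be the \emph{Tjurina number along $Z$}.
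Let $\mu_Z$ be the Milnor number of a general transversal plane curve, and set $\delta:=\dim(S/B)$.
The module $W=\omega^r_{A,\pp}$ is freely generated by the Poincar\'e residue of a volume form divided by $f$, and $M_B=JW$.
The duality in the proof of Lemma~\ref{l:dual} gives $\dim(W/tS)=\delta$.
Together with Remark~\ref{r:trans} and Milnor's formula $\mu_Z=2\delta-s+1$, this shows that
\begin{equation}\label{q:mutau}
\tau_Z=\delta+\eps_Z,\qquad\mu_Z=\delta+g_Z.
\end{equation}

\begin{rmk}
For $r=s=1$, the resulting lower bound $\delta+\sum_P\phi(n_P)$ for the Tjurina number equals its minimum over the equisingularity class, as computed in \cite{AABM21}.
\end{rmk}

The constant in Corollary~\ref{c:plane} cannot be lowered.

\begin{exa}\label{e:sharp}
For $k\ge2$, set $e:=(r+1)k-1$ and $h_i:=x^{(i+1)k}y^{(r-i)k}$ for $i=0,\dots,r-1$.
These monomials have degree $e+1$.
Along $Z=\{x=y=0\}$, the hypersurface defined by
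\[
f:=x^e+y^e+h_0+z_1h_1+\dots+z_{r-1}h_{r-1}
\]
is transversally an ordinary $e$-fold point.
So $\delta=\binom e2$, $g_Z=\binom{e-1}{2}$ and $\mu_Z=(e-1)^2$.

The ideal of $R$ generated by $f$ and its partial derivatives contains $h_1,\dots,h_{r-1}$ and $x\p_xf+y\p_yf-ef$, and hence $h_0$.
Its ideal of lowest order forms in $K[x,y]$ contains in addition $x^{e-1}$ and $y^{e-1}$, and therefore $\ideal{x^k,y^k}^{r+1}$.
Thus $\tau_Z\le k^2\binom{r+2}{2}$.
Using \eqref{q:mutau}, we find for $k\to\infty$ that
\[
\eps_Z\le\frac{r+1}{2}k^2+O(k),\qquad g_Z=\frac{(r+1)^2}{2}k^2+O(k).
\]
\end{exa}

Corollary~\ref{c:plane} does not extend to codimension two.

\begin{exa}\label{e:codim}
Fix $r$ and let $s$ be large.
Let $H_k$ be the degree-$k$ part of the domain $\CC[x_0,x_1,x_2]/\ideal{x_0^5+x_1^5+x_2^5}$.
Then $h(k):=\dim_\CC H_k=5k-5$ for $k\ge3$.
Choose general points $(u_i,v_i)$, $i=1,\dots,s$, on the curve $1+u^5+v^5=0$.
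Then $v_i\ne0$ and, for all $k$, any set of at most $h(k)$ of these points imposes independent conditions on $H_k$.

For $w_0,\dots,w_{r-1}\in\CC^s$, define $u,v\in\tilde A:=\CC\{t,z\}^s$ by
\[
u:=(u_1,\dots,u_s)+w_0t+\sum_{j=1}^{r-1}w_jz_j,\qquad1+u^5+v^5=0,\qquad v(0)=(v_1,\dots,v_s).
\]
Setting $(x_0,x_1,x_2):=(t,tu,tv)$ parametrizes a germ $X\subset\CC^3\times\CC^{r-1}$.
It consists of $s$ smooth components meeting along $Z=\{t=0\}$.
Let $B$ be the corresponding order.
Modulo $t^{l+1}S$, the ideal $\mm_B$ is spanned over $K$ by $H_1,\dots,H_l$.
Choosing $l$ suitably gives
\begin{equation}\label{q:glow}
g_Z\ge\sum_{k\ge1}(s-h(k))_+=\frac{s^2}{10}+\frac s2+O(1).
\end{equation}

To estimate $\eps_Z$, consider the form $\alpha:=t^{-2}v^{-4}du$.
It satisfies
\[
x_2^4\alpha=x_0dx_1-x_1dx_0,\qquad x_1^4\alpha=x_2dx_0-x_0dx_2,\qquad x_0^4\alpha=x_1dx_2-x_2dx_1.
\]
Every monomial of degree at least $10$ is divisible by some $x_i^4$.
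So $Q\alpha\in\Lambda_B$ for $Q\in H_{k+1}$ and $k\ge9$.
Taking wedge products with $dz$ and with $dx_0\wedge\bigwedge_{i\ne j}dz_i$ shows that
\[
t^kw_jv^{-4}Q(1,u,v)\in M_B,\qquad j=0,\dots,r-1.
\]
For $Q\in H_k$, also $\theta(Q)\in M_B$, and $\theta(Q)\equiv kt^kQ(1,u,v)$ modulo $t^{k+1}S$.

The coefficients of $t^k$ in these elements are vectors in $\CC\{z\}^s$, whose rank can only drop at $z=0$.
There they span
\[
G_k+\sum_{j=0}^{r-1}w_jv(0)^{-4}G_{k+1}\subseteq\CC^s,
\]
where $G_k$ is the space of values of $H_k$ at the points $(1,u_i,v_i)$.
This sum has dimension $\min\{s,h(k)+rh(k+1)\}$ if the $w_j$ are the characteristic vectors of disjoint sets of at most $h(k+1)$ points with union as large as possible.
So it has this dimension for general $w_j$.
As $G_k=\CC^s$ for large $k$, one general choice of the $w_j$ works for all $k\ge9$.
Since $h(k)+rh(k+1)=5(r+1)k-5$, it follows that
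\[
\eps_Z\le8s+\sum_{k\ge9}(s+5-5(r+1)k)_+=\frac{(s+5)^2}{10(r+1)}-\frac s2+O(1).
\]
With \eqref{q:glow} we obtain $g_Z-(r+1)\eps_Z\ge rs/2+O(1)$, which is positive for large $s$.
\end{exa}

\section{Complex analytic spaces}\label{s:spaces}

We now collect the results.
By Lemma~\ref{l:dual}, $\eps_Z$ and $g_Z$ are the invariants of the order $A_\pp$ at a general point of $Z$.

\begin{proof}[Proof of Theorem~\ref{t:range}]
The inequalities are Lemma~\ref{l:basic}.(a) and Proposition~\ref{p:quad}.
The pair $(0,0)$ is realized by $\Gamma_2\times\CC^{r-1}$, and all other pairs by Example~\ref{e:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:range}, the vanishing of all $\eps_Z$ is equivalent to that of all $g_Z$.
We compare each of the four conditions with this vanishing.

Clearly (a) implies that all $\eps_Z$ vanish.
Conversely, if they do, then $\omega_X^0/\nu_*\OO_{\tilde X}$ is supported in codimension at least two.
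A local section of $\omega_X^0$ is then a meromorphic function on the normal space $\tilde X$ without poles in codimension one.
It is therefore holomorphic on $\tilde X$, and (a) holds (see also \cite[Prop.~2.5]{Sch16}).

Condition (b) says that $\OO_X^+/\OO_X$ is supported in codimension at least two, that is, that all $g_Z$ vanish.
Its equivalence with (c) is classical (see \cite{AAL81}).
Indeed, $\Gamma_s\times\CC^{r-1}$ is weakly normal, and its local ring at the origin is the ring $\CC\{z\}\oplus t\tilde A$ in \eqref{q:gen}.

To treat (d) we work at a general point of some $Z$.
Let $\Omega^p(\log t)$ be the $p$th exterior power of the free $\tilde A$-module with basis $dt/t,dz_1,\dots,dz_{r-1}$.
Suppose first that $A=\CC\{z\}\oplus t\tilde A$.
Since $A$ contains $1_it$ and surjects onto each factor of $\tilde A$, the $\tilde A$-module $t\Omega^{r-p}(\log t)$ lies in the image of $\Omega_A^{r-p}$.
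For $\alpha\in\omega_A^p$, it follows from \eqref{q:p} and \eqref{q:norm} that
\[
\alpha\wedge t\Omega^{r-p}(\log t)\subseteq\omega^r_{\tilde A}=t\Omega^r(\log t).
\]
Hence $\alpha\in\Omega^p(\log t)$.
Thus (b) implies (d) for every $p$.

Conversely, suppose that $\omega_A^p\subseteq\Omega^p(\log t)$ for some $p$.
If $p<r$ and $f\in\omega_A^0$, then $f\,dz_1\wedge\dots\wedge dz_p\in\omega_A^p$ and so $f\in\tilde A$.
Hence $\eps_Z=0$.
If $p=r$, then $W=\omega^r_{A,\pp}$ satisfies $tS\subseteq W\subseteq S$ under \eqref{q:id}.
So $tS\subseteq W:W=A_\pp$ and $g_Z=0$.

Finally, by Example~\ref{e:axes}, $\Gamma_s\times\CC^{r-1}$ is Gorenstein exactly if $s\le2$, that is, exactly if it is a normal crossing divisor.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
At a general point, $Z$ is a submanifold of codimension $m+1$ in $\CC^{r+m}$.
So $\pp$ is generated by $m+1$ elements, and (a) follows from Proposition~\ref{p:lin}.
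Part (b) is Corollary~\ref{c:plane} together with Example~\ref{e:sharp}, and part (c) is Example~\ref{e:codim}.
\end{proof}

We end with the extension of the Dimca--Greuel inequality to hypersurfaces which are singular in codimension one.

\begin{cor}\label{c:mutau}
Let $X$ be a reduced hypersurface of dimension $r$ and let $Z$ be an $(r-1)$-dimensional irreducible component of $\Sing X$.
Then
\[
\frac{\mu_Z}{\tau_Z}<\frac{2(r+1)}{r+2},
\]
and the constant is optimal for every $r\ge1$.
\end{cor}

\begin{proof}
If $g_Z=0$ then $\mu_Z=\tau_Z$ by \eqref{q:mutau}.
Otherwise \eqref{q:mutau}, Corollary~\ref{c:plane} and $g_Z\le\delta$ yield
\[
\frac{\mu_Z}{\tau_Z}<\frac{\delta+g_Z}{\delta+g_Z/(r+1)}\le\frac{2(r+1)}{r+2}.
\]
In Example~\ref{e:sharp}, $\mu_Z=((r+1)k-2)^2$ and $\tau_Z\le k^2\binom{r+2}{2}$.
So the quotient tends to the bound as $k\to\infty$.
\end{proof}

\end{document}
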